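\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eqd}{\stackrel{d}{=}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{Ciesielski--Taylor identities for the supremum of stable and other L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The law of the supremum of the norm of a process is equivalent to the laws of its exit times from balls. We prove that the exit time of the isotropic $\alpha$-stable process from a ball in $\R^d$ has the same law as the total time spent in the ball by the $\alpha$-stable process of dimension $d+\alpha$. For $\alpha=2$ this is the theorem of Ciesielski and Taylor, and for $\alpha=1$ it relates the Cauchy processes in $\R^d$ and $\R^{d+1}$. We obtain identities of this kind for all isotropic unimodal L\'evy processes, for positive self-similar Markov processes with jumps of both signs, and for the one-sided supremum of real L\'evy processes.
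\end{abstract}

\medskip
\noindent{\it Keywords}: stable processes, supremum, exit time, occupation time, Ciesielski--Taylor identity, Krein strings, Wiener--Hopf factorization

\medskip
\noindent{\it 2020 Mathematics Subject Classification}: 60G52, 60G51, 60G18

\section{Introduction}

Let $X$ be the isotropic $\alpha$-stable process in $\R^d$, where $0<\alpha\le 2$ and $\E[e^{\ii z\cdot X_t}]=e^{-t|z|^\alpha}$. For $\alpha=2$ this is the process with generator $\Delta$, which we call Brownian motion. Our general reference on L\'evy processes is \cite{Bertoin}. This paper is about the random variables
\[
S_t=\sup\{|X_u| : 0\le u\le t\},\qquad \tau_r=\inf\{t\ge 0: |X_t|>r\}.
\]
By scaling $S_1\eqd\tau_1^{-1/\alpha}$, so the law of either one determines the other.

When $d=1$ and the absolute value is removed, the supremum is well understood, with or without symmetry. Kuznetsov \cite{Kuz2011} found its Mellin transform, and Hubalek and Kuznetsov \cite{HK} proved that its density is an absolutely convergent double series for almost every $\alpha$. The exceptional indices were studied in \cite{Kuz2013} and \cite{HackK}, and integral formulas were given in \cite{KK} and \cite{Kwa}. For the supremum of the norm there is no comparable closed form. The mean of $\tau_r$ is classical \cite{Getoor}, the eigenvalues and eigenfunctions in an interval have been described in detail (see \cite{Zhang}), and a series for the exit time from an interval is available when the jumps have one sign \cite{Chi}.

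For Brownian motion the law of $\tau_r$ has the following well-known description.

\begin{theorem}[Ciesielski and Taylor \cite{CT}]\label{thmCT}
Let $X$ and $Z$ be Brownian motions in $\R^d$ and $\R^{d+2}$, both started from the origin. Then for every $r>0$
\[
\tau_r\eqd\int_0^\infty \one_{\{|Z_t|\le r\}}\,\dd t .
\]
\end{theorem}

The right-hand side involves neither a stopping time nor a boundary condition. This identity was extended to Bessel processes by Getoor and Sharpe \cite{GS} and to one-dimensional diffusions by Biane \cite{Biane}; see also Yor \cite{Yor}. Versions with jumps of one sign were found by Bertoin \cite{Bertoin92} and by Carmona, Petit and Yor \cite{CPY}. Kyprianou and Patie \cite{KP} treated positive self-similar Markov processes without positive jumps in general. To our knowledge, in all known versions the process reaches the level continuously. A stable process with $\alpha<2$ jumps over it.

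The natural setting for our first result is the following class, see \cite{Watanabe}.

\begin{definition}
A non-constant L\'evy process in $\R^d$ is isotropic unimodal if for every $t>0$ the law of $X_t$ is the sum of a multiple of $\delta_0$ and a measure with a radial, radially non-increasing density. Equivalently, $X$ is rotation invariant and its L\'evy measure has a radially non-increasing density.
\end{definition}

This class contains all subordinate Brownian motions. In particular it contains the isotropic stable, relativistic stable, variance gamma and normal inverse Gaussian processes.

The aim of this paper is to show that Theorem \ref{thmCT} needs neither continuous passage nor scaling. For every isotropic unimodal L\'evy process we construct a Markov process on $[0,\infty)$ which spends a total time distributed as $\tau_r$ in $[0,r]$, for each $r$ (Theorem \ref{thmMain}). In the stable case it is the radial stable process of dimension $d+\alpha$ (Theorem \ref{thmStable}). For example, \emph{the exit time of the Cauchy process from $[-1,1]$ has the same law as the total time spent in the unit disc by the planar Cauchy process}. By a different argument, which does not use symmetry, we also remove the restriction on the jumps from the identities of \cite{KP} and \cite{Bertoin92} (Theorems \ref{thmSS} and \ref{thmLevy}).

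\section{Main Results}

Until further notice $X$ is an isotropic unimodal L\'evy process in $\R^d$, with semigroup $P_t$, L\'evy measure $\nu$ and $\E[e^{\ii z\cdot X_t}]=e^{-t\Psi(z)}$. Since $\nu$ is a mixture of uniform laws on balls, $\Psi(z)$ is comparable to $a|z|^2+\int\min(1,|z|^2|x|^2)\nu(\dd x)$, where $a$ is the Gaussian coefficient. Hence
\begin{equation}\label{Psi}
C^{-1}\min(1,|z|^2)\le\Psi(z)\le C(1+|z|^2),\qquad \Psi(cz)\le C\Psi(z)\quad (0<c\le 2).
\end{equation}

Let $B_r$ be the open ball of radius $r$, let $(f,g)$ be the inner product of real $L^2(\R^d)$, and put
\[
\cE(f,g)=(2\pi)^{-d}\int\hat f\,\overline{\hat g}\,\Psi\,\dd z,\qquad
\cF_r=\{f\in L^2(\R^d): \cE(f,f)<\infty,\ f=0\text{ a.e. outside }B_r\}.
\]
For $f\in\cF_r$, the frequencies in a small ball, depending only on $r$, carry at most half of $(f,f)$. So \eqref{Psi} gives
\begin{equation}\label{Poinc}
(f,f)\le C_r\,\cE(f,f),\qquad f\in\cF_r,
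\end{equation}
and $(\cF_r,\cE)$ is a Hilbert space. By \eqref{Psi} dilations are strongly continuous in this norm. Shrinking the support and mollifying, we see that $C_c^\infty(B_r)$ is dense in $\cF_r$. Thus $\cF_r$ is the Dirichlet space of $X$ killed on leaving $B_r$, see \cite{CF}. Moreover, the family $\cF_r$ is continuous: $\cF_r$ equals $\bigcap_{s>r}\cF_s$ and also the closure of $\bigcup_{s<r}\cF_s$. It follows that for almost every starting point the exit times from the open and the closed ball have the same mean, and so are a.s. equal. Therefore
\[
G_rg(x)=\E_x\int_0^{\tau_r}g(X_t)\,\dd t\qquad\text{and}\qquad v_r(x)=G_r1(x)=\E_x[\tau_r]
\]
belong to $\cF_r$ for $g\in L^2(B_r)$, and satisfy
\begin{equation}\label{weak}
\cE(G_rg,f)=(g,f),\qquad \cE(v_r,f)=\int f\,\dd x,\qquad f\in\cF_r .
\end{equation}
The functions $v_r$ are bounded and radial, and they increase with $r$. We set $v_0=0$.

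\begin{definition}
Let $\cH$ be the space of real radial functions in $L^2(\R^d,(2\pi)^{-d}\Psi\,\dd z)$, and let $\cH_r\subset\cH$ consist of the Fourier transforms of the radial elements of $\cF_r$. Define
\[
M(r)=\int_{\R^d}\E_x[\tau_r]\,\dd x,\qquad r\ge0 .
\]
\end{definition}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and the norm both in $\cH$ and in $L^2(M)=L^2([0,\infty),\dd M)$. The $\cH_r$ form a continuous increasing family of closed subspaces, with $\cH_0=\{0\}$ and with dense union. By \eqref{weak},
\begin{equation}\label{repr}
\langle F,\hat v_r\rangle=F(0)\quad(F\in\cH_r),\qquad\qquad \langle\hat v_r,\hat v_s\rangle=M(\min(r,s)).
\end{equation}
In particular $\hat v_r$ is the projection of $\hat v_s$ onto $\cH_r$ for $r<s$, so $M$ is continuous. It increases strictly from $0$ to $\infty$, because $v_s\ge v_r$ and $v_s(x)\ge\E_0[\tau_{s-|x|}]>0$ in $B_s$. For an interval $I=(r,s]$ we put
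\[
w_I=v_s-v_r\ge0,\qquad M(I)=M(s)-M(r)=\int w_I\,\dd x .
\]

The next proposition constructs the process which replaces the $(d+2)$-dimensional Brownian motion. Parts (i) and (ii) are an instance of the construction, due to Krein and de Branges, of a string with a given spectral measure (see \cite{DM}). Our spectral measure may grow too fast for the classical theorem, and we need to know the subspaces, so we give a direct proof. Feller processes are allowed to have a finite lifetime.

\begin{proposition}\label{propW}
${}$
\begin{itemize}
\item[(i)] There is a unique unitary map $W:\cH\to L^2(M)$ such that $W\hat v_r=\one_{[0,r]}$ for all $r$. It maps $\cH_r$ onto the space of functions vanishing outside $[0,r]$.
\item[(ii)] The operators $D_t=We^{-t|z|^2}W^{-1}$ form the semigroup of a Feller diffusion $Y$ on $[0,\infty)$ with speed measure $\dd M$.
\item[(iii)] The operators $Q_t=We^{-t\Psi}W^{-1}$ form the semigroup of a Feller process $Z$ on $[0,\infty)$.
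\end{itemize}
\end{proposition}

\begin{proof}
Let $\cH_r^0=\{F\in\cH_r:F(0)=0\}$ and $N(F,G)=\langle|z|^{-2}F,G\rangle$. We need two properties of this form.

First, if $f$ is radial, vanishes outside $B_r$ and has integral zero, then $-\Delta u=f$ has a radial solution which vanishes outside $B_r$. Thus $|z|^{-2}F\in\cH_r$ for $F\in\cH_r^0$, and
\begin{equation}\label{local}
N(F,G)=0\qquad\text{if }F\in\cH_r^0\text{ and }G\perp\cH_r .
\end{equation}
Second, for fixed $R$ the form $N$ is bounded on $\cH_R^0$, and as $\delta\to0$
\begin{equation}\label{small}
\sup\big\{N(F,F): F\in\cH_s^0,\ F\perp\cH_r,\ \|F\|=1,\ 0\le r<s\le R,\ s-r\le\delta\big\}\to0 .
\end{equation}
Indeed, for $F=\hat f\in\cH_R^0$ we have $F(z)=\int(\cos(z\cdot x)-1)f(x)\dd x$, so $|F(z)|\le C|z|^2\|F\|$ by \eqref{Poinc}. The region $|z|>L$ contributes at most $L^{-2}\|F\|^2$ to $N(F,F)$. This proves boundedness. It also shows, by dominated convergence, that $N(F_n,F_n)\to0$ whenever $F_n\to0$ weakly in $\cH_R^0$, since then $F_n\to0$ pointwise. Any sequence of vectors as in \eqref{small} with $\delta\to0$ tends weakly to zero, because the family $\cH_r$ is continuous. This gives \eqref{small}.

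\medskip
We now prove (i). By \eqref{repr} it suffices to show that the $\hat v_r$ with $r\le R$ span a dense subspace of $\cH_R$. Let $F\in\cH_R$ be orthogonal to all of them. By \eqref{repr}, the projection of $F$ onto each $\cH_r$ vanishes at the origin. Take a partition $0=r_0<\dots<r_n=R$, and write $F=\sum F_j$ with $F_j\in\cH_{r_j}^0$ and $F_j\perp\cH_{r_{j-1}}$. By \eqref{local} and \eqref{small},
\[
N(F,F)=\sum_j N(F_j,F_j)\le o(1)\,\|F\|^2
\]
as the mesh tends to zero. Hence $F=0$.

\medskip
To prove (ii), we use $x=M(r)$ as the coordinate on the half-line, so that $\dd M$ becomes Lebesgue measure. Let $\varphi,\psi$ be Lipschitz functions with compact support in $(0,\infty)$. Since $\varphi'$ has integral zero, $F_\varphi=W^{-1}\varphi'$ belongs to some $\cH_R^0$. Put $n(\varphi,\psi)=N(F_\varphi,F_\psi)$. This form is symmetric. By \eqref{local} it vanishes when the support of $\varphi$ lies to the left of the support of $\psi$, a common endpoint being allowed. We may therefore define $\ell(\varphi)=n(\varphi,\psi)$, where $\psi$ is any function equal to $1$ on an interval containing the support of $\varphi$. For functions supported in a fixed compact set, $n$ and $\ell$ are continuous in the norm $\|\varphi'\|$.

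We claim that $n(\varphi,\varphi)=\ell(\varphi^2)$ for $\varphi\in C_c^\infty(0,\infty)$. Let $e_j(x)=(1-|x/\delta-j|)_+$ and $\varphi_j=\varphi(j\delta)$, where $\delta$ is small. Then $n(e_j,e_k)=0$ for $|j-k|\ge2$, and $\ell(e_j)=n(e_j,e_{j-1}+e_j+e_{j+1})$. Therefore
\[
\ell\Big(\sum_j\varphi_j^2e_j\Big)-n\Big(\sum_j\varphi_je_j,\sum_j\varphi_je_j\Big)
=\sum_j(\varphi_{j+1}-\varphi_j)^2\,n(e_j,e_{j+1}).
\]
We have $\|e_j'\|^2=2/\delta$, so \eqref{small} and the Cauchy--Schwarz inequality give $n(e_j,e_{j+1})=o(1/\delta)$, uniformly in the relevant $j$. Since $\sum(\varphi_{j+1}-\varphi_j)^2=O(\delta)$, the claim follows as $\delta\to0$.

If $0\le g\in C_c^\infty(0,\infty)$ and $\psi\in C_c^\infty(0,\infty)$ equals $1$ on its support, then $g+\epsilon\psi^2=(\psi\sqrt{g+\epsilon})^2$. Hence $\ell(g)\ge0$, and $\ell$ is given by a Radon measure $\mu$ on $(0,\infty)$. Thus
\[
N(F_\varphi,F_\varphi)=\int\varphi^2\,\dd\mu,\qquad\varphi\in C_c^\infty(0,\infty).
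\]
The measure $\mu$ has full support, because $N$ is strictly positive.

The $F_\varphi$ are dense, for the norm $(\|F\|^2+N(F,F))^{1/2}$, among all radial $F$ for which this norm is finite. Indeed, their closure contains each $\cH_R^0$, since $N$ is bounded there. It therefore contains $|z|^2\hat f$ for all radial $f\in C_c^\infty(\R^d)$, and these functions are dense. Consequently, for $G\in\cH$ and $g=WG$,
\[
\big\||z|G\big\|^2=\sup_\varphi\big(2\langle F_\varphi,G\rangle-N(F_\varphi,F_\varphi)\big)
=\sup_\varphi\Big(2\int g\varphi'\,\dd x-\int\varphi^2\,\dd\mu\Big).
\]
The last supremum is finite exactly when the distributional derivative of $g$ has a density in $L^2(\mu)$ with respect to $\mu$. So the quadratic form of $D_t$ is
\begin{equation}\label{form}
\int\Big(\frac{\dd g}{\dd\mu}\Big)^2\dd\mu,\qquad\text{with its maximal domain in }L^2(M).
\end{equation}

The measure $\mu$ has no atoms. If it had one at $M(r)$, then $\one_{[0,r]}$ would be in the domain of \eqref{form}. This means that $|z|\hat v_r\in\cH$, and so $\partial_1v_r\in\cF_r$. But by \eqref{weak}, $\cE(\partial_1v_r,f)=-\int\partial_1f\,\dd x=0$ for all $f\in C_c^\infty(B_r)$. This would give $\partial_1v_r=0$, which is impossible.

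Thus \eqref{form} is the Dirichlet form of the regular diffusion $Y$ with scale measure $\mu$ and speed measure $\dd M$, reflected at any regular endpoint \cite[Section 2.2.3]{CF}. We use Feller's classification of the endpoints \cite{IM}. The speed measure is infinite near $\infty$, so this endpoint is exit or natural. It is finite near $0$, so $0$ is regular, entrance or natural. As $\epsilon\to0$ we have $\hat v_\epsilon/M(\epsilon)\to1$ boundedly, and therefore
\[
M(\epsilon)^{-1}D_t\one_{[0,\epsilon]}\to W(e^{-t|z|^2})\ne0\qquad\text{in }L^2(M).
\]
If $0$ were natural, we would have $D_tg(0+)=0$ for all $g\in C_c(0,\infty)$, and by symmetry this limit would be zero. So $0$ is reflecting or entrance, and $Y$ is a Feller process on $[0,\infty)$.

\medskip
Finally we prove (iii), returning to the coordinate $r$. Let $I=(r,s]$ and $\delta>0$, and define $h$ by $\hat h=e^{-t\Psi-\delta|z|^2}\hat w_I$. Then $h$ is smooth and non-negative, and its derivatives are square integrable and vanish at infinity. Let $k$ be given by $\hat k=\Psi\hat h$. Dynkin's formula reads $h(x)-\E_x[h(X_{\tau_R})]=G_Rk(x)$. Integrating it and using the symmetry of $G_R$, we obtain
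\begin{equation}\label{dynkin}
\langle Q_tD_\delta\one_I,\one_{[0,R]}\rangle=(k,v_R)=\int\big(h(x)-\E_x[h(X_{\tau_R})]\big)\,\dd x .
\end{equation}
By unimodality, $h$ is the convolution of $w_I$ with a radial, radially non-increasing function. Since $w_I$ is radial, non-negative and vanishes for $|x|>s$, the value $h(x)$ is a non-increasing function of $|x|$ for $|x|\ge s$. Let $I'=(r',s']$ with $r'\ge s$. Every path satisfies $s\le|X_{\tau_{r'}}|\le|X_{\tau_{s'}}|$, so \eqref{dynkin} gives
\[
\langle Q_tD_\delta\one_I,\one_{I'}\rangle=\int\E_x\big[h(X_{\tau_{r'}})-h(X_{\tau_{s'}})\big]\,\dd x\ge0 .
\]
Letting $\delta\to0$, we get $\langle Q_t\one_I,\one_{I'}\rangle\ge0$ for disjoint intervals. The same holds for $I=I'$, because $Q_t$ is positive definite. Any two step functions can be written over a common partition, so $Q_t$ preserves positivity. Formula \eqref{dynkin} also gives $\langle\one_I,Q_t\one_{[0,R]}\rangle\le\int h\,\dd x=M(I)$ for all $I$ and $R$. Hence $Q_t$ is sub-Markovian.

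It remains to check the Feller property. Since $|\hat w_I|\le M(I)$, we have $|W^{-1}g|\le\int|g|\,\dd M$ for step functions $g$. So $D_\delta$ is bounded from $L^1(M)$ to $L^2(M)$, and by duality from $L^2(M)$ to $L^\infty(M)$. In view of (ii), it maps $L^2(M)$ continuously into $C_0[0,\infty)$. Let $g\in C_c[0,\infty)$. Then $Q_tD_\delta g=D_\delta Q_tg$ belongs to $C_0[0,\infty)$, and it converges uniformly to $D_\delta g$ as $t\to0$. The functions $D_\delta g$ are dense in $C_0[0,\infty)$, and $Q_t$ contracts the uniform norm. This completes the proof.
\end{proof}

We call $Z$ the \emph{companion} of $X$, and we write
\[
T_r=\int_0^\infty\one_{\{Z_t\le r\}}\,\dd t .
\]
The radial Laplacian in $\R^d$ has spectral measure proportional to $k^{d-1}\dd k$, where $k=|z|$. The diffusion $Y$ is obtained by multiplying this measure by $\Psi$. When $\Psi=k^2$ the dimension goes up by two, which accounts for the dimensions in Theorem \ref{thmCT}. The following theorem is our main result.

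\begin{theorem}\label{thmMain}
Let $X$ be an isotropic unimodal L\'evy process in $\R^d$ and let $Z$ be its companion, both started from $0$. Then
\begin{equation}\label{main}
\tau_r\eqd T_r\qquad\text{for every }r>0 .
\end{equation}
If $X$ is a Brownian motion time-changed by an independent subordinator $\sigma$, then $Z$ is the diffusion $Y$ time-changed by an independent copy of $\sigma$.
\end{theorem}

\begin{proof}
If $\sigma$ has Laplace exponent $\phi$, then $\Psi(z)=\phi(|z|^2)$ and $Q_t=\int D_u\,\Pp(\sigma_t\in\dd u)$. This proves the last statement.

Let $K=\int_0^\infty Q_t\,\dd t$ be the potential operator of $Z$. Integration of $e^{-t\Psi}$ over $t$ cancels the weight $\Psi$ in the inner product of $\cH$. Hence for radial $f,g\in\bigcup_R\cF_R$ and $u\ge0$,
\begin{equation}\label{pot}
\int_u^\infty\langle W\hat f,Q_tW\hat g\rangle\,\dd t=(f,P_ug),\qquad\text{in particular}\qquad\langle W\hat f,KW\hat g\rangle=(f,g).
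\end{equation}
Comparing this with \eqref{weak} and using Proposition \ref{propW}(i), we find that for radial $g\in\cF_r$
\begin{equation}\label{equiv}
W\widehat{G_rg}=\one_{[0,r]}\,KW\hat g .
\end{equation}
By Kac's moment formula, $\E_x[\tau_r^n]=n!\,G_r^{n-1}v_r(x)$ and $\E_y[T_r^n]=n!\,(K\one_{[0,r]})^n1(y)$, where $\one_{[0,r]}$ acts by multiplication. So \eqref{pot} and \eqref{equiv} give, for every bounded interval $I$ and $n\ge1$,
\[
\int w_I(x)\,\E_x[\tau_r^n]\,\dd x
=n!\,\big\langle\one_I,K(\one_{[0,r]}K)^{n-1}\one_{[0,r]}\big\rangle
=\int_I\E_y[T_r^n]\,\dd M(y).
\]
Since $\E_x[\tau_r^n]\le n!\,(\sup v_r)^n$, the moments determine the law. We have proved that
\begin{equation}\label{averaged}
\tau_r\eqd T_r\qquad\text{if}\quad X_0\sim\frac{w_I(x)\,\dd x}{M(I)}\quad\text{and}\quad Z_0\sim\frac{\one_I\,\dd M}{M(I)} .
\end{equation}

Now let the intervals $I$ shrink to a point $y\ge0$, and assume that the laws of $X_0$ in \eqref{averaged} converge weakly to a law $\pi$. For $y=0$ this always holds, with $\pi=\delta_0$. We show that \eqref{main} holds when $X_0\sim\pi$ and $Z_0=y$.

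Let $g$ be continuous, with $0\le g\le\one_{[0,R]}$. By \eqref{pot}, for every interval $I'$,
\[
\int_u^\infty\langle\one_{I'},Q_tg\rangle\,\dd t\le(w_{I'},P_uv_R)\le M(I')\sup P_uv_R .
\]
We have $\sup P_uv_R\to0$ as $u\to\infty$, because the concentration function of $X_u$ tends to zero. So the integral defining $Kg$ converges uniformly, and $K$ maps $C_c[0,\infty)$ into $C_0[0,\infty)$. By Kac's formula, the moments of $\int_0^\infty g(Z_t)\dd t$ are continuous in the starting point and are bounded by $n!\,C^n$. Hence the law of this functional is weakly continuous in the starting point.

Take $r<s<r'$. The indicator $\one_{[0,s]}$ lies between two continuous functions, which in turn lie between $\one_{[0,r]}$ and $\one_{[0,r']}$. Similarly, after a sufficiently small translation of the path of $X$, the exit time $\tau_s$ lies between the exit times $\tau_r$ and $\tau_{r'}$ of the original path. Passing to the limit in \eqref{averaged} at the level $s$, we obtain $\tau_r\le T_{r'}$ and $T_r\le\tau_{r'}$ in the stochastic order. Both $\tau_r$ and $T_r$ are right-continuous in $r$, so \eqref{main} follows as $r'\downarrow r$.
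\end{proof}

For stable processes the companion can be written down. By the \emph{radial $\alpha$-stable process of dimension $D$} we mean the Bessel process with generator $g''+(D-1)g'/y$, reflected at $0$ if $D<2$, time-changed by an independent subordinator with Laplace exponent $\lambda^{\alpha/2}$. For integer $D$ this is the norm of the isotropic $\alpha$-stable process in $\R^D$.

\begin{theorem}\label{thmStable}
The companion of the isotropic $\alpha$-stable process in $\R^d$ is the radial $\alpha$-stable process $Z$ of dimension $d+\alpha$. Thus, when both processes start from $0$,
\[
\sup_{0\le t\le1}|X_t|\eqd\Big(\int_0^\infty\one_{\{Z_t\le1\}}\,\dd t\Big)^{-1/\alpha}.
\]
Identity \eqref{main} also holds when $Z_0=y>0$ and $X_0$ has density proportional to $(y^2-|x|^2)^{\alpha/2-1}$ in $B_y$.
\end{theorem}

\begin{proof}
By \cite{Getoor}, $v_r(x)$ is a constant multiple of $(r^2-|x|^2)_+^{\alpha/2}$. Put $D=d+\alpha$. Then $M(r)$ is a multiple of $r^D$, and $w_I=\int_I\pi_y\,\dd M(y)$, where $\pi_y$ is the probability density in the statement. By Sonine's integral,
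\[
\hat\pi_y(z)=j(y|z|),\qquad j(u)=\Gamma(D/2)(2/u)^{D/2-1}J_{D/2-1}(u).
\]
So $W^{-1}g(z)=\int g(y)j(y|z|)\,\dd M(y)$ is a multiple of the Hankel transform. This transform turns the Bessel semigroup of dimension $D$ into multiplication by $e^{-t|z|^2}$, which identifies $Y$. The rest follows from Theorem \ref{thmMain} and from the last part of its proof, with $\pi=\pi_y$.
\end{proof}

For $\alpha=1$, the density $\pi_y$ is the projection onto $\R^d$ of the uniform law on the sphere of radius $y$ in $\R^{d+1}$. Theorem \ref{thmStable} then takes a geometric form. \emph{For the Cauchy process in $\R^{d+1}$ with any rotation invariant initial law, the total time spent in the unit ball has the same law as the first exit time from the circumscribed cylinder $x_1^2+\dots+x_d^2\le1$.} For $d=1$ we obtain
\[
\E\big[S_1^{-n}\big]=\frac{n!}{(2\pi)^n}\int_{{\mathbb D}^n}\frac{\dd x_1\cdots\dd x_n}{|x_1|\,|x_2-x_1|\cdots|x_n-x_{n-1}|},\qquad n\ge1,
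\]
where ${\mathbb D}$ is the unit disc. As a check, for $n=2$ the left-hand side can be computed from the Green function of the interval, and the right-hand side from the potential of the disc. Both equal $(2+4{\mathrm G})/\pi$, where ${\mathrm G}$ is Catalan's constant.

Formula \eqref{equiv} also compares spectra. The radial Dirichlet eigenvalues of $(-\Delta)^{\alpha/2}$ in the unit ball of dimension $d$ are the reciprocals of the radial eigenvalues of the Riesz potential $(-\Delta)^{-\alpha/2}$, restricted to the unit ball of dimension $d+\alpha$.

\bigskip
We turn to processes without symmetry, where the Wiener--Hopf factorization takes the place of $W$. Let $\xi$ be a non-constant real L\'evy process, possibly killed at an independent exponential time $\zeta$. Its characteristic exponent equals $\kappa_+(-\ii z)\kappa_-(\ii z)$, where $\kappa_\pm$ are the Laplace exponents of the ascending and descending ladder height processes. Let $U_\pm$ be the measures on $[0,\infty)$ with Laplace transforms $1/\kappa_\pm$, and let $\tau_a^+=\inf\{t:\xi_t>a\}$. We use the following form of the factorization, see \cite[Chapter VI]{Bertoin}:
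\begin{equation}\label{WH}
\E_x\int_0^{\tau_a^+\wedge\zeta}f(\xi_t)\,\dd t=\int_{[0,a-x]}U_+(\dd u)\int_{[0,\infty)}U_-(\dd v)\,f(x+u-v),\qquad x\le a .
\end{equation}

The next proposition shows that one Wiener--Hopf factor can always be shifted relative to the other. When both ladder height processes have non-increasing L\'evy densities, this follows from Vigon's theory \cite{Vigon}.

\begin{proposition}\label{propShift}
For every $\beta>0$ there is a possibly killed L\'evy process $\eta$ such that
\[
\E[e^{-\lambda\eta_t};\,t<\zeta]=\exp\big(-t\kappa_+(\lambda)\kappa_-(\beta-\lambda)\big),\qquad0\le\mathrm{Re}\,\lambda<\beta .
\]
\end{proposition}

\begin{proof}
Assume first that $\xi$ is a killed compound Poisson process. Let $H_+$ and $H_-$ be the defective laws of its first strict ladder heights, on $(0,\infty)$ and $(-\infty,0)$. Write $H^b(\dd x)=e^{bx}H(\dd x)$. For some $c>0$ and all $b\ge0$, the function $\kappa_+(\lambda)\kappa_-(b-\lambda)$ is the two-sided Laplace transform of
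\[
c\,(\delta_0-H_+)*(\delta_0-H_-^b)=c\,(\delta_0-\Pi_b),\qquad\Pi_b=H_++H_-^b-H_+*H_-^b .
\]
Away from the origin, $c\,\Pi_0$ is the L\'evy measure of $\xi$, so it is non-negative. Since $H_-^\beta\le H_-$ and $H_+^{-\beta}\le H_+$, we have
\begin{align*}
\Pi_\beta&=H_+-H_+*H_-^\beta\ge\Pi_0\ge0&&\text{on }(0,\infty),\\
\Pi_\beta&=e^{\beta x}\big(H_--H_+^{-\beta}*H_-\big)\ge e^{\beta x}\,\Pi_0\ge0&&\text{on }(-\infty,0).
\end{align*}
So we may take for $\eta$ the compound Poisson process with L\'evy measure $c\,\Pi_\beta$ on $\R\setminus\{0\}$, killed at rate $\kappa_+(0)\kappa_-(\beta)$.

The conclusion is preserved when the functions $\kappa_+(\lambda)\kappa_-(\beta-\lambda)$ converge pointwise in the strip to a continuous limit. On the imaginary axis this is L\'evy's continuity theorem. Inside the strip it follows by uniform integrability, because the expectations are at most $1$ for real $\lambda\in[0,\beta)$.

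If $\xi$ is any L\'evy process killed at rate $q>0$, then
\[
\kappa_+(\lambda)\kappa_-(\beta-\lambda)=q\big/\big(\E[e^{-\lambda\sup\xi}]\;\E[e^{(\beta-\lambda)\inf\xi}]\big).
\]
Before killing, replace $\xi_t$ by $\xi_{p(nt)/n}$, where $p$ is an independent Poisson process of unit rate. This is a compound Poisson process, and its supremum and infimum over $[0,\zeta)$ converge a.s. to those of $\xi$. This settles the case $q>0$. Finally we let $q\downarrow0$ and use the continuity of the bivariate ladder exponents.
\end{proof}

Let $R$ be a self-similar Markov process on $[0,\infty)$ with index $\beta>0$ and Lamperti process $\xi$. This means that, until it hits zero, $R$ is at the position $e^{\xi_s}$ at the time $\int_0^se^{\beta\xi_u}\dd u$. We assume that $\xi$ is non-lattice, and that $R$ starts from $0$ continuously in one of the two standard ways.

\begin{itemize}
\item[(a)] $\kappa_+(0)=0$ and $\kappa_+'(0+)<\infty$. Then $R$ can be started from $0$, as a right-continuous Markov process which is positive at all positive times \cite{BY,CKPR}. In this case we put $\theta=0$.
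\item[(b)] $\E[e^{\theta\xi_1};1<\zeta]=1$ for some $\theta\in(0,\beta)$, and $R$ is the recurrent extension which leaves $0$ continuously \cite{Fitz,Rivero}. Its excursion measure gives a mass proportional to $r^{-\theta}$ to the excursions which exceed $r$.
\end{itemize}
Define
\[
\Phi_+(\lambda)=\frac{\lambda\,\kappa_+(\lambda)}{\lambda+\theta},\qquad
\Phi_-(\lambda)=\frac{(\lambda-\theta)\,\kappa_-(\lambda)}{\lambda},\qquad
m=\Phi_+'(0+)\Phi_-(\beta)\in(0,\infty).
\]

\begin{theorem}\label{thmSS}
There is an unkilled non-lattice L\'evy process $\eta$ with mean $m$ such that
\[
\E[e^{-\lambda\eta_t}]=\exp\big(-t\Phi_+(\lambda)\Phi_-(\beta-\lambda)\big),\qquad0\le\mathrm{Re}\,\lambda<\beta .
\]
Let $\tilde R$ be the self-similar Markov process with index $\beta$ and Lamperti process $\eta$. If $R$ and $\tilde R$ start from $0$, then for every $r>0$
\[
\inf\{t:R_t>r\}\eqd\int_0^\infty\one_{\{\tilde R_t\le r\}}\,\dd t .
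\]
\end{theorem}

If $\xi$ has no positive jumps and has Laplace exponent $\psi(u)$, then $\eta$ has Laplace exponent $u\psi(u+\beta)/(u+\beta)$, and we recover the theorem of Kyprianou and Patie \cite{KP}. The next result applies, in particular, to all the stable processes considered in \cite{HK}.

\begin{theorem}\label{thmLevy}
Let $\xi$ be an unkilled real L\'evy process which does not drift to $-\infty$ and for which $0$ is regular for $(0,\infty)$. Let $\xi^\uparrow$ be $\xi$ conditioned to stay positive. If both start from $0$, then for every $r>0$
\[
\int_0^{\tau_r^+}\one_{\{\xi_t\ge0\}}\,\dd t\eqd\int_0^\infty\one_{\{\xi^\uparrow_t\le r\}}\,\dd t .
\]
\end{theorem}

In both proofs we show that two potential operators are products of the same two kernels, taken in opposite orders. Kac's formula and the following lemma then give the result.

\begin{lemma}\label{lemAB}
Let $A$ be a bounded kernel and $\Lambda$ a Markov kernel on $[0,r]$, with $\Lambda f(0)=f(0)$. Two non-negative random variables with moments $n!\,(A\Lambda)^n1(0)$ and $n!\,(\Lambda A)^n1(0)$ have the same law.
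\end{lemma}

\begin{proof}
We have $(A\Lambda)^n1(0)=\Lambda(A\Lambda)^n1(0)=(\Lambda A)^n\Lambda1(0)=(\Lambda A)^n1(0)$. These numbers grow at most geometrically, so the moments determine the law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSS}]
In case (a), the process $\eta$ is given by Proposition \ref{propShift}. In case (b) we write
\[
\Phi_+(\lambda)\Phi_-(\beta-\lambda)=\kappa_+(\lambda)\kappa_-(\beta-\lambda)
-\theta\beta\cdot\frac{\kappa_+(\lambda)}{\lambda+\theta}\cdot\frac{\kappa_-(\beta-\lambda)}{\beta-\lambda}.
\]
By the Esscher transform, $\kappa_+(\lambda-\theta)$ is a Bernstein function of $\lambda$. A Bernstein function divided by its argument is completely monotone. So the subtracted term is the two-sided Laplace transform of a positive measure, whose mass $\kappa_+(0)\kappa_-(\beta)$ equals the killing rate in Proposition \ref{propShift}. We obtain $\eta$ by removing the killing and adding this measure to the L\'evy measure.

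In both cases the exponent of $\eta$ vanishes on the imaginary axis only at $0$, and its right derivative at $0$ is $m$. So $\eta$ is non-lattice with mean $m$, and $\tilde R$ is of type (a).

By scaling we may take $r=1$. Let $V_\pm$ be the measures with Laplace transforms $1/\Phi_\pm$, that is
\[
V_+(\dd u)=U_+(\dd u)+\theta\,U_+[0,u]\,\dd u,\qquad
V_-(\dd v)=U_-(\dd v)+\theta\int_{[0,v]}e^{\theta(v-v')}U_-(\dd v')\,\dd v .
\]
For $x>0$ define
\begin{align*}
\Lambda f(x)&=\Phi_-(\beta)\int f(xe^{-v})\,e^{-\beta v}\,V_-(\dd v),\\
Ag(x)&=\frac1{\Phi_-(\beta)}\int(xe^u)^\beta g(xe^u)\,\one_{\{xe^u\le1\}}\,V_+(\dd u),
\end{align*}
and put $\Lambda f(0)=f(0)$ and $Ag(0)=m^{-1}\int_0^1y^{\beta-1}g(y)\,\dd y$. Then $\Lambda$ is Markov and $A$ is bounded. For $g\in C[0,1]$ we have $Ag(x)\to Ag(0)$ as $x\downarrow0$. In case (a) this is the renewal theorem, and in case (b) it holds because $U_+$ has finite mass $1/\kappa_+(0)$.

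Let $\tau=\inf\{t:R_t>1\}$, and put
\[
Gf(x)=\E_x\int_0^\tau f(R_t)\,\dd t,\qquad Kg(x)=\E_x\int_0^\infty(g\one_{[0,1]})(\tilde R_t)\,\dd t .
\]
By Lemma \ref{lemAB} it suffices to prove that $K=\Lambda A$ and $G=A\Lambda$ on $[0,1]$. We may test these identities on continuous functions.

The potential measure of $\eta$ has Laplace transform $1/(\Phi_+(\lambda)\Phi_-(\beta-\lambda))$ for $0<\lambda<\beta-\theta$. It is therefore the image of $V_+(\dd u)e^{-\beta v}V_-(\dd v)$ under $(u,v)\mapsto u-v$. The Lamperti time change gives $Kg(x)=\Lambda Ag(x)$ for $x>0$. At the origin, by the Markov property and bounded convergence,
\begin{equation}\label{origin}
Kg(0)=\lim_{t\downarrow0}\E_0[Kg(\tilde R_t)]=Ag(0)=\Lambda Ag(0).
\end{equation}
In case (a), formula \eqref{WH} and the time change give $Gf(x)=A\Lambda f(x)$ for $x>0$. The argument in \eqref{origin}, with the expectation restricted to $\{t<\tau\}$, extends this to $x=0$.

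It remains to find $G$ in case (b). Put
\[
F(y)=\int e^{\beta(y-v)}f(e^{y-v})\,U_-(\dd v),\qquad
L(y)=\int_{-\infty}^ye^{\theta(y-y')}F(y')\,\dd y',\qquad y\le0 .
\]
Both functions are $O(e^{\beta y})$, and $e^{\beta y}\Lambda f(e^y)/\Phi_-(\beta)=F(y)+\theta L(y)=L'(y)$. Substituting this in the definition of $A$, we get for $x\le0$
\begin{align}
A\Lambda f(e^x)&=\int_{[0,-x]}\big(L'(x+u)+\theta L(0)-\theta L(x+u)\big)\,U_+(\dd u)\notag\\
&=\int_{[0,-x]}F(x+u)\,U_+(\dd u)+\theta L(0)\,U_+[0,-x],\label{AL}
\end{align}
and $A\Lambda f(0)=\theta L(0)/\kappa_+(0)$. On the other hand, $\sup\xi-\xi_0$ has law $\kappa_+(0)U_+$. Splitting the path of $R$ at its first zero and using \eqref{WH}, we obtain
\begin{equation}\label{Gb}
Gf(e^x)=\int_{[0,-x]}F(x+u)\,U_+(\dd u)+\kappa_+(0)\,U_+[0,-x]\,Gf(0).
\end{equation}
These quantities are bounded. Indeed, the first term is bounded, and $\tau<\infty$ a.s. under $\Pp_0$. Hence $\sup_x\Pp_x(\tau>t)<1$ for large $t$, and $\tau$ has uniformly bounded mean.

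In view of \eqref{AL} and \eqref{Gb}, we only need to show that $Gf(0)=\theta L(0)/\kappa_+(0)$. Start $R$ from $0$, and let $\tau'$ be its first passage time above $e^b$, where $b<0$. The logarithm of the height of the excursion in progress at $\tau'$ has density $\theta e^{-\theta(y-b)}$ on $(b,\infty)$. Its law is also the convolution of $\kappa_+(0)U_+$ with the law of $\ln R_{\tau'}$. So the Markov property at $\tau'$ and \eqref{Gb} give
\[
Gf(0)=\E_0\int_0^{\tau'}f(R_t)\,\dd t+\frac{\theta}{\kappa_+(0)}\int_b^0e^{-\theta(y-b)}F(y)\,\dd y+(1-e^{\theta b})\,Gf(0).
\]
The first term on the right is $O(e^{\beta b})$ by scaling. We move the last term to the left, divide by $e^{\theta b}$ and let $b\to-\infty$. Since $\theta<\beta$, this gives the required value of $Gf(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLevy}]
Let $h(x)=U_-[0,x]$. On $(0,\infty)$, the process $\xi^\uparrow$ is the $h$-transform of $\xi$ killed on entering $(-\infty,0)$. Started from $0$, it is a right-continuous Markov process which is positive at all positive times \cite{CD}. Define
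\[
\Lambda f(x)=\frac1{h(x)}\int_{[0,x]}f(x-v)\,U_-(\dd v),\qquad Ag(x)=\int h(x+u)g(x+u)\,U_+(\dd u),
\]
with $\Lambda f(0)=f(0)$. Formula \eqref{WH}, applied to $-\xi$, shows that $\Lambda A$ is the potential operator of $\xi^\uparrow$ on $(0,\infty)$. For $g\in C_c[0,\infty)$ the function $Ag$ is bounded and right-continuous, so this remains true at $0$, as in \eqref{origin}.

Now let $A_rg=A(g\one_{[0,r]})$, which is a bounded kernel. Then $\Lambda A_r$ is the potential operator of $\xi^\uparrow$ restricted to $[0,r]$, while \eqref{WH} gives
\[
A_r\Lambda f(x)=\E_x\int_0^{\tau_r^+}f(\xi_t)\one_{\{\xi_t\ge0\}}\,\dd t,\qquad0\le x\le r .
\]
The result follows from Kac's formula and Lemma \ref{lemAB}.
\end{proof}

\bigskip
We end with what these results leave open. They identify the law of the supremum with that of an occupation time, but they do not give a series with explicit coefficients like the one in \cite{HK}. The identities hold for one level $r$ at a time, and our proofs, which compare moments, do not provide a transformation of paths.

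Two classes of processes are not covered. The first consists of the isotropic L\'evy processes which are not unimodal. If such a process satisfies \eqref{Psi}, then parts (i) and (ii) of Proposition \ref{propW} hold with the same proof, but we do not know when $Q_t$ preserves positivity. The second consists of the non-symmetric stable processes leaving an interval. Theorem \ref{thmLevy} applies to their one-sided passage, but their absolute value is not a Markov process, and we do not know whether the two-sided exit time has a Markovian companion.

\end{document}
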